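\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}

\title{Sampling colourings of graphs of connective constant $\Delta$:\\
the threshold has order $\Delta^2/\log\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The connective constant of a family of graphs is the growth rate of the number of self-avoiding paths. For independent sets and matchings it can replace the maximum degree in the known conditions for efficient sampling. We ask how many colours are needed to sample proper colourings when only the connective constant is controlled.

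We determine this number up to a constant factor. Consider the graphs with at most $c\Delta^\ell$ paths of length $\ell$ from each vertex. If $q\log q\ge C\Delta^2$, where $C$ is an absolute constant, then for every $c$ there is a polynomial time sampler and an FPRAS for their $q$-colourings. If $q\geq 3$, $q\log q\le(1-\epsilon)\Delta^2$ and $\Delta$ is large, then for some $c$ neither exists unless $\mathrm{NP}=\mathrm{RP}$.

The algorithm inserts the edges one at a time and repairs the colouring by resampling small connected sets. Strong spatial mixing fails for these graphs. The analysis rests instead on a partition of the graph into ordered cells of bounded size, and on correlation decay along that order.

\medskip\noindent
{\bf Key words:} random colouring, connective constant, approximate counting.

\noindent
{\bf AMS subject classifications:} Primary 68W20, 68Q17; Secondary 05C15, 82B20.
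\end{abstract}

\section{Introduction}

\noindent{\em For $\Delta,c\ge1$, let $\GG(\Delta,c)$ be the class of finite simple graphs in which, for every vertex $x$ and every $\ell\ge0$, at most $c\Delta^\ell$ paths of length $\ell$ start at $x$. Paths are always self-avoiding.}

\medskip
We study the problem of generating an almost uniform proper $q$-colouring of a graph in $\GG(\Delta,c)$. The parameter $\Delta$ bounds the {\em connective constant}, which measures branching over long distances. For example, the finite subgraphs of a periodic lattice of connective constant less than $\Delta$ all belong to $\GG(\Delta,c)$ for some $c$. The question is whether a number of colours that depends on $\Delta$ alone is enough for efficient sampling and, if so, how large it has to be.

The difficulty is that $c$ may be far larger than $q$. A graph in the class can then have vertices of degree far above $q$, and dense pieces whose colourings are rigid. Moreover, correlations do not decay under worst case boundary conditions. A path with $q-2$ leaves at each vertex has connective constant $1$. Yet the leaves can be coloured so that one end of the path determines the other.

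Earlier work follows two lines. The first bounds $q$ in terms of the maximum degree $d_{\max}$. Jerrum \cite{J} needs about $2d_{\max}$ colours, Vigoda \cite{V} needs $\frac{11}6d_{\max}$, and Carlson and Vigoda \cite{CV} need $1.809\,d_{\max}$. Under a bound on the largest eigenvalue, Hayes, Vera and Vigoda \cite{HVV} reach order $d_{\max}/\log d_{\max}$. On $\GG(\Delta,c)$ every condition of this kind grows with $c$.

The second line works with path counts. Sinclair, Srivastava and Yin \cite{SSY}, and the same authors with \v Stefankovi\v c \cite{SSSY}, showed that the connective constant can take the place of the degree in Weitz's algorithm \cite{W} for the hard-core model. The paper \cite{SSSY} also treats matchings. For colourings, Yin and Zhang \cite{YZ} need a bound on path counts weighted by degrees, together with local sparsity. Li and Yang \cite{LY} handle multi-spin systems of bounded connective constant with strictly positive interactions, and treat proper colourings on the random graph $G(n,d/n)$. For that graph, whose connective constant is about $d$, Efthymiou \cite{Ef} samples with $(1+\epsilon)d$ colours. As far as we know, no sufficient number of colours depending only on $\Delta$ was known.

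These results may suggest that $O(\Delta)$ colours suffice. We show that the right order is $\Delta^2/\log\Delta$.

\begin{definition}
The {\em total variation distance} of two distributions on a finite set is $\|\nu-\nu'\|=\frac12\sum_\sigma|\nu(\sigma)-\nu'(\sigma)|$. For a $q$-colourable graph $G$, we write $\mu_G$ for the uniform distribution on its proper $q$-colourings.
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Fix $\Delta,c\ge1$ and an integer $q$ with $q\log q\ge C\Delta^2$. For $n$-vertex graphs $G\in\GG(\Delta,c)$, $q$-colourability can be decided in polynomial time. If $G$ is $q$-colourable and $\delta\in(0,1)$, we can sample within total variation distance $\delta$ of $\mu_G$ in time $(n/\delta)^{O(1)}$. There is also a fully polynomial randomised approximation scheme (FPRAS) for the number of $q$-colourings.
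\end{theorem}
We prove Theorem \ref{thm:main} in Section \ref{sec:update}. The next theorem, proved in Section \ref{sec:hard}, matches it up to the value of $C$.

\begin{theorem}\label{thm:hard}
Let $\epsilon\in(0,1)$, let $\Delta$ be sufficiently large in terms of $\epsilon$, and let $q\ge3$ satisfy $q\log q\le(1-\epsilon)\Delta^2$. There are $c\geq 1$ and $\kappa>0$ such that it is NP-hard to approximate the number of $q$-colourings of an $n$-vertex graph $G\in\GG(\Delta,c)$ within a factor $e^{\kappa n}$. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial time algorithm samples within distance $1/4$ of $\mu_G$ on this class.
\end{theorem}

The definitions in \cite{SSSY,YZ,LY} allow the prefactor $c$ to be a polynomial in $n$. For colourings this is too weak a restriction, as the following simple reduction shows. Its proof is in Section \ref{sec:rest}.

\begin{proposition}\label{prop:poly}
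For every $q\ge3$ and $\Delta>1$ there is $A$ such that $q$-colourability is NP-complete for $n$-vertex graphs in $\GG(\Delta,n^A)$.
\end{proposition}

\paragraph{Remarks on the constants.}
The exponent in the running time depends on $q,\Delta,c$. Our value of $C$ is very large, and we do not determine the leading constant of the threshold. We make no assumption on the girth or on the clique number.

\paragraph{Notation.}
Logarithms are natural. We write $\sigma_x$ for the colour of the vertex $x$ under $\sigma$, and $\dist$ for distance in $G$. For $p>0$, the {\em $p$-weight} of a walk with $\ell$ edges is $p^\ell$, and the $p$-weight of a family of walks is the sum of their weights. Constants in $O(\cdot)$ may depend on $q,\Delta,c$.

\section{Outline of the Algorithm}

Let $e_1,\dots,e_r$ be the edges of $G$, in any order, and let $G_j$ be the spanning subgraph with edges $e_1,\dots,e_j$.

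\medskip\noindent
{\bf Start:} Colour the vertices of $G_0$ independently and uniformly.

\medskip\noindent
{\bf Update:} Suppose we hold a colouring of $G_{j-1}$. If the ends of $e_j$ have different colours, keep it as the colouring of $G_j$. Otherwise resample a sequence of random connected sets of logarithmic size, and test $e_j$ again.

\medskip
This outer loop is that of \cite{Ef}, where the repair is one exchange of colours on a Kempe chain. Such an exchange can fail with constant probability when $e_j$ lies on a short cycle, so we use block resampling instead.

The scale $\Delta^2\approx q\log q$ comes from $K_{2,t}$. Two vertices with $t$ common neighbours prefer equal colours by a factor of about $e^{t/q}$. This preference takes over when $t\approx q\log q$. A chain of copies of $K_{2,t}$ has connective constant $\sqrt t$.

When $c$ is large, such strongly tied pieces do occur, and they may be nested. The analysis has three parts. First, we gather strongly tied vertices into {\em cells} of bounded size, ordered so that each cell is only weakly tied to the later ones. Second, we colour the cells from last to first, and show that each conditional distribution depends weakly on the cells already coloured. Third, we deduce that a change at one cell spreads to $O(\log n)$ vertices, which makes the update accurate. The algorithm never computes the cells.

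\section{The Setting for the Analysis}\label{sec:setting}

In the proof of Theorem \ref{thm:main} we fix $G\in\GG(\Delta,c)$ and set
\begin{equation}\label{eq:z}
z=\left(\frac{1000}{q\log q}\right)^{1/2},\qquad p=2z .
\end{equation}
Taking $C$ large ensures that $p\le1/(288\Delta)$ and that $q$ exceeds any absolute constant we need.

\subsection{Cells and links}

Consider a partition of $V(G)$ into {\em cells}, which we identify with the numbers $1,\dots,N$. A cell need not induce a connected subgraph. Let $Q$ be the multigraph obtained by shrinking each cell to a point. Edges inside cells become loops, and walks in $Q$ do not use loops. For cells $v\ne w$, let $m(v,w)$ be the number of edges between them. Let $W(v,w)$ be the $p$-weight of the paths from $v$ to $w$ in $Q$.

\begin{definition}
A {\em link from $v$} is a path in $Q$ from $v$ to a larger cell, all of whose internal cells are smaller than $v$.
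\end{definition}

\begin{theorem}\label{thm:cells}
There is an ordered partition of $V(G)$ such that
\begin{enumerate}
\item[(a)] the links from any cell have $p$-weight at most $1/4$;
\item[(b)] any two vertices of a cell are at distance at most $R=\log_4(2c)$;
\item[(c)] for every cell $w$, we have $\sum_{v}W(v,w)\,2^{\dist(v,w)}\le2c$, where the sum is over $v\ne w$ with $W(v,w)>0$.
\end{enumerate}
\end{theorem}
The proof is in Section \ref{sec:cells}. Condition (a) is a weighted relative of the generalised colouring numbers of Kierstead and Yang \cite{KY}. From now on we fix such a partition. Let $M=M(\Delta,c)$ bound the size of a ball of radius $R$, so that cells have at most $M$ vertices.

Influences travel along walks that may repeat cells. Call a walk in $Q$ {\em admissible} if between any two visits to the same cell it visits a larger cell. For $v<w$, let $a(v,w)$ be the $z$-weight of the admissible walks from $v$ to $w$ whose internal cells are smaller than $v$. Set $a(v,w)=0$ for $v\ge w$, and define the matrix $U=\sum_{k\ge0}a^k$. For a set $Y$ of cells we write $a(v,Y)=\sum_{w\in Y}a(v,w)$, and similarly $m(v,Y)$.

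\begin{lemma}\label{lem:walks}
For every $v$ we have $\sum_wa(v,w)\le1/4$. For $v<w$ we have
\[
z\,m(v,w)\le a(v,w)\le U(v,w)\le W(v,w).
\]
\end{lemma}
The proof is in Section \ref{sec:rest}.

\begin{remark}\label{rem:extend}
A cell has at most $1/(4z)<q$ edges to larger cells. Fix a colouring of the cell and of the larger cells, and permute the colours of the cell at random. Each of these edges is then monochromatic with probability $1/q$, so some permutation makes none of them monochromatic. Hence $G$ is $q$-colourable if and only if all its cells are.
\end{remark}

\subsection{Spatial mixing along the order}

Let $H$ be a $q$-colourable spanning subgraph of $G$. The cells and the numbers $m,a$ still refer to $G$. Let $\Omega_v$ be the set of proper colourings of the subgraph of $H$ induced by the cell $v$. A {\em boundary condition for $v$} is any $\xi\in\prod_{w>v}\Omega_w$. It need not be proper on edges between different cells.

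For $\tau\in\Omega_v$, let $Z(\tau,\xi)$ be the number of colourings of the cells smaller than $v$ under which every edge of $H$ that meets these cells is properly coloured. By Remark \ref{rem:extend} it is positive. We say that $\tau$ {\em conflicts} with $\xi$ if some edge of $H$ from $v$ to a larger cell is monochromatic. Define two distributions on $\Omega_v$:
\[
\pi_\xi(\tau)\propto Z(\tau,\xi),\qquad \nu_\xi=\pi_\xi(\,\cdot\mid\text{no conflict with }\xi).
\]
Under $\mu_H$, the law of the cell $v$ given the larger cells is $\nu_\xi$.

\begin{theorem}\label{thm:mixing}
Let $\xi,\xi'$ be boundary conditions for $v$, and let $Y$ be the set of cells on which they differ. Then
\[
\|\nu_\xi-\nu_{\xi'}\|\le a(v,Y)/3 .
\]
Moreover, there is $b=b(q,\Delta,c)>0$ such that $\nu_\xi(\tau)\ge b$ whenever $\tau\in\Omega_v$ has no conflict with $\xi$.
\end{theorem}
The proof is in Section \ref{sec:mixing}.

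\section{The Update and its Accuracy}\label{sec:update}

Let $\mathcal B$ be the family of vertex sets of size at most $L$ that are connected in $G$. The degrees are at most $c\Delta$, so $|\mathcal B|\le ne^{O(L)}$, and $\mathcal B$ can be listed in time $n^{O(1)}e^{O(L)}$. One step of the {\em block dynamics} for $H$ chooses $B\in\mathcal B$ uniformly and resamples its colours from $\mu_H$, conditional on the colours outside $B$. Let $P$ be the transition matrix.

\begin{theorem}\label{thm:relax}
For $\eta\in(0,1)$ there are $L=O(\log(2n/\eta))$ and $T=(2n/\eta)^{O(1)}$ such that the following holds. For every $q$-colourable spanning subgraph $H$ and every set $A$ of its colourings,
\[
\big\|(\mu_H|_A)P^T-\mu_H(A)\,\mu_H\big\|_1\le\eta .
\]
Here $\mu_H|_A$ is the restriction of $\mu_H$ to $A$, without normalisation, and $\|\cdot\|_1$ is the $\ell^1$ norm.
\end{theorem}
The proof is in Section \ref{sec:relax}. The update is as follows.

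\medskip\noindent
{\bf Update}\\[-2mm]
\rule{\textwidth}{1pt}\\
{\bf Input:} $H$, a new edge $e$, a proper colouring $\sigma$ of $H$\\
\hspace*{6mm}{\tt repeat} $k$ times\\
\hspace*{12mm}{\tt if} $e$ is not monochromatic under $\sigma$, {\tt return} $\sigma$\\
\hspace*{12mm}{\tt run} $T$ steps of the block dynamics for $H$ on $\sigma$\\
\hspace*{6mm}{\tt return} ``failure''\\[-2mm]
\rule{\textwidth}{1pt}

\begin{lemma}\label{lem:update}
Let $H+e$ be a $q$-colourable spanning subgraph of $G$. Then $e$ is properly coloured with $\mu_H$-probability at least $b$. If the input of {\tt Update} has law $\mu_H$, its output is within distance $k^2\eta+(1-b)^k$ of $\mu_{H+e}$.
\end{lemma}
\begin{proof}
Let $v$ be the smallest cell that contains an end of $e$, and condition on the larger cells. By Remark \ref{rem:extend}, some colouring of $v$ is proper and free of conflicts in $H+e$. By Theorem \ref{thm:mixing} it has conditional probability at least $b$. So the set $A$ of colourings with $e$ monochromatic has $\lambda=\mu_H(A)\le1-b$.

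Let $\theta_j$ be the sub-probability law of $\sigma$ at the start of round $j+1$. Then $\theta_0=\mu_H$ and $\theta_{j+1}=(\theta_j|_A)P^T$. Theorem \ref{thm:relax} and induction give $\|\theta_j-\lambda^j\mu_H\|_1\le j\eta$. The returned colouring has sub-probability law $\sum_{j<k}\theta_j|_{A^c}$. This is within $\ell^1$ distance $k^2\eta$ of $(1-\lambda^k)\mu_{H+e}$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Remark \ref{rem:extend} and Theorem \ref{thm:cells}(b), $G$ is $q$-colourable exactly when all its balls of radius $R$ are. They have at most $M$ vertices, so we can check this directly.

Suppose that $G$ is $q$-colourable and has $r\ge1$ edges. Take $k=\lceil b^{-1}\log(2r/\delta)\rceil$ and $\eta=\delta/(2rk^2)$. Starting from $\mu_{G_0}$, call {\tt Update} for $e_1,\dots,e_r$, and stop if a call fails. Applying the same random map to two distributions does not increase their distance. Hence the errors of Lemma \ref{lem:update} add, and their sum is at most $\delta$. There are at most $rkT$ steps of the dynamics, each taking time $n^{O(1)}e^{O(L)}$.

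Finally, the number of colourings equals $q^n\prod_j\mu_{G_{j-1}}(e_j\text{ is properly coloured})$. Every factor is at least $b$, and every $G_j$ is in $\GG(\Delta,c)$. Estimating the factors from samples gives an FPRAS, as in \cite{J}. \qed

\section{Proof of Theorem \ref{thm:relax}}\label{sec:relax}

For a cell $j$, define a pair $(X,X')$ of colourings, each with law $\mu_H$, as follows. They agree on the cells larger than $j$. On the cell $j$ they are conditionally independent. On the cells $j-1,\dots,1$, in this order, we couple the two conditional laws maximally.

\begin{lemma}\label{lem:tail}
Let $\kappa=1/(12c^2)$ and $s\ge0$. With probability at least $1-2e^{-\kappa s}$, the colourings $X,X'$ agree outside a connected set of at most $M(s+1)+s$ vertices.
\end{lemma}
\begin{proof}
Put $h(w)=\sum_{v<w}a(v,w)\big(2^{\dist(v,w)}+h(v)\big)$, omitting the terms with $a(v,w)=0$. Lemma \ref{lem:walks} and Theorem \ref{thm:cells}(c) give
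\[
h(w)=\sum_{w'\le w}U(w',w)\sum_{v<w'}a(v,w')2^{\dist(v,w')}\le(1+2c)\,2c\le6c^2 .
\]
Thus $\kappa h\le1/2$. By convexity, $e^{\kappa d}-1\le\kappa2^d/\log2$ for $d\ge0$. Therefore
\begin{equation}\label{eq:convex}
e^{\kappa(d+h(v))}-1\le3\kappa\big(2^d+h(v)\big).
\end{equation}

During the coupling, let $\mathcal D$ consist of $j$ and the cells found to disagree so far. When $v$ joins $\mathcal D$, charge the cost $\min_{w\in\mathcal D}\dist(v,w)$, computed just before it joins. Let
\[
\Phi=\text{total cost}+\sum_{w\in\mathcal D}\ \sum_{v\text{ not yet coloured}}a(v,w)\big(2^{\dist(v,w)}+h(v)\big).
\]
Initially $\Phi=h(j)$. Colouring $v$ removes $S=\sum_{w\in\mathcal D}a(v,w)(2^{\dist(v,w)}+h(v))$ from $\Phi$. By Theorem \ref{thm:mixing}, $v$ joins $\mathcal D$ with conditional probability at most $a(v,\mathcal D)/3$, and then $\Phi$ gains the cost of $v$ plus $h(v)$. By \eqref{eq:convex}, this step multiplies $e^{\kappa\Phi}$ by at most $e^{-\kappa S}(1+\kappa S)\le1$ in expectation. So the final cost exceeds $s$ with probability at most $e^{\kappa h(j)-\kappa s}\le2e^{-\kappa s}$.

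If the cost is at most $s$, then $|\mathcal D|\le s+1$. Cover each of these cells by a ball of radius $R$, and add the shortest paths that were charged. This gives the required set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relax}]
We establish a weak Poincar\'e inequality; see \cite{HMRW} for the use of such inequalities in annealing. Take $s=\lceil\kappa^{-1}\log(2n/\eta^2)\rceil$ and $L=M(s+1)+s$. We work in $L^2(\mu_H)$. Let $P_B$ be conditional expectation given the colours outside $B$. Then $P$ is the average of the orthogonal projections $P_B$, so it is self-adjoint with spectrum in $[0,1]$.

Let $f$ take values in $[0,1]$. Reveal the cells from $N$ down to $1$. Orthogonality of martingale differences and Jensen's inequality give
\[
\operatorname{Var}f\le\tfrac12\sum_{j}\E_j\big(f(X)-f(X')\big)^2,
\]
where $\E_j$ refers to the pair defined for the cell $j$. If $X,X'$ agree outside $B$, then $P_Bf(X)=P_Bf(X')$. Hence this event contributes at most $4\|f-P_Bf\|_2^2$ to the expectation. Summing over $B$ and using Lemma \ref{lem:tail},
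\[
\operatorname{Var}f\le2n|\mathcal B|\,\langle f,(I-P)f\rangle+\eta^2/2 .
\]
Apply this to $f=P^T\mathbf 1_A$. Since $\lambda^{2T}(1-\lambda)\le1/(2T)$ on $[0,1]$, the inner product is at most $1/(2T)$. For $T=\lceil2n|\mathcal B|/\eta^2\rceil$ we get $\operatorname{Var}f\le\eta^2$. By reversibility, $f$ is the density of $(\mu_H|_A)P^T$ with respect to $\mu_H$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:mixing}}\label{sec:mixing}

Let $\rho=q^{1/100}$. Since $q$ is large, $\rho$ exceeds every numerical constant below, and
\begin{equation}\label{eq:rho}
z\le\rho^{-50},\qquad 1/q\le\rho z^2 .
\end{equation}
For a permutation $\phi$ of the colours we have $\pi_{\phi\xi}(\phi\tau)=\pi_\xi(\tau)$. For each $H$ and each cell $v$, fix one boundary condition $\xi_0$ and let $\bar\pi$ be the average of $\pi_{\phi\xi_0}$ over all $\phi$. It is invariant under permutations of the colours. So for vertices $x,y$ of the cell, possibly equal, and colours $\alpha\ne\beta$,
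\begin{equation}\label{eq:sym}
\bar\pi(\tau_x=\alpha)=1/q,\qquad\bar\pi(\tau_x=\alpha,\ \tau_y=\beta)\le2/q^2 .
\end{equation}

\begin{proposition}\label{prop:soft}
For every $q$-colourable spanning subgraph $H$, every cell $v$, and all $\xi,\xi'$ that differ on the set of cells $Y$,
\begin{align}
\pi_\xi&\le\rho\,\pi_{\xi'},\tag{P1}\\
|\pi_\xi-\pi_{\xi'}|&\le\rho^5a(v,Y)\,\bar\pi,\tag{P2}\\
\|\pi_\xi-\pi_{\xi'}\|&\le\rho^{-25}a(v,Y).\tag{P3}
\end{align}
The first two inequalities hold pointwise on $\Omega_v$.
\end{proposition}

We prove this by induction on $v$ in Section \ref{sec:soft}. The next lemma passes from $\pi$ to $\nu$. Given $\xi,\xi'$, let $\KK\subseteq\Omega_v$ be the set of colourings that conflict with $\xi$ or with $\xi'$ along an edge from $v$ to $Y$.

\begin{lemma}\label{lem:hard}
Suppose that (P1)--(P3) hold at the cell $v$, and write $a=a(v,Y)$. Then
\begin{gather}
\nu_\xi\le2\pi_\xi\le2\rho\bar\pi,\qquad\max\{\pi_\xi(\KK),\pi_{\xi'}(\KK)\}\le2\rho^2za,\label{eq:h1}\\
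|\nu_\xi-\nu_{\xi'}|\le2(\pi_\xi+\pi_{\xi'})\mathbf 1_\KK+\rho^6a\,\bar\pi,\label{eq:h2}\\
\|\nu_\xi-\nu_{\xi'}\|\le\rho^{-24}a .\label{eq:h3}
\end{gather}
\end{lemma}
\begin{proof}
Averaging (P1) gives $\pi_\xi\le\rho\bar\pi$. So a given edge to a larger cell is monochromatic with $\pi_\xi$-probability at most $\rho/q\le\rho^2z^2$. There are at most $1/(4z)$ such edges, and at most $a/z$ of them go to $Y$. Hence the probabilities $\lambda,\lambda'$ of no conflict under $\pi_\xi,\pi_{\xi'}$ are at least $1/2$, and \eqref{eq:h1} follows.

Next, $|\lambda-\lambda'|\le\|\pi_\xi-\pi_{\xi'}\|+\pi_{\xi'}(\KK)\le2\rho^{-25}a$. A colouring outside $\KK$ conflicts with both boundary conditions or with neither. So outside $\KK$,
\[
|\nu_\xi-\nu_{\xi'}|\le2|\pi_\xi-\pi_{\xi'}|+8\rho^{-25}a\,\pi_{\xi'} .
\]
On $\KK$ we use $\nu\le2\pi$. Now (P2) gives \eqref{eq:h2}. Summing over $\Omega_v$ and using (P3) and \eqref{eq:h1} gives \eqref{eq:h3}.
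\end{proof}

Inequality \eqref{eq:h3} implies the first assertion of Theorem \ref{thm:mixing}. The second is proved in Step 1 below.

\subsection{Proof of Proposition \ref{prop:soft}}\label{sec:soft}

Fix a cell $i$, and assume the proposition for all smaller cells and all $H$. Fix $H$, a colouring $\tau\in\Omega_i$, and boundary conditions $\sigma,\sigma'$ for $i$ that differ on $Y$.

For $v<i$, let $u(v)$ be the $z$-weight of the admissible walks from $v$ to $Y$ in which all cells but the last are smaller than $i$. Cut such a walk at its first cell larger than $v$. Alternatively, extend it backwards by an edge from $i$. These two operations give
\begin{equation}\label{eq:u}
u(v)=a(v,Y)+\sum_{v<w<i}a(v,w)u(w),\qquad\sum_{v<i}z\,m(i,v)u(v)\le a(i,Y).
\end{equation}

\paragraph{Step 1: restoring the edges at $i$.}
For $0\le v<i$, let $H_v$ be $H$ without the edges between the cell $i$ and the cells $1,\dots,v$. Let $\Pr_{v,\sigma}$ be the uniform distribution on the colourings counted by $Z(\tau,\sigma)$ in the graph $H_v$. It is generated by colouring $i-1,\dots,1$ in turn, using the laws $\nu$ of $H_v$. Let $B_v$ be the event that an edge of $H$ between $v$ and $i$ is monochromatic. We also regard $B_v$ as a subset of $\Omega_v$. Passing from $H_{i-1}$ to $H_0=H$,
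\begin{equation}\label{eq:tele}
Z(\tau,\sigma)=Z^*(\sigma)\prod_{v<i}\big(1-\Pr\nolimits_{v,\sigma}[B_v]\big),
\end{equation}
where $Z^*(\sigma)$ does not depend on $\tau$. By \eqref{eq:h1}, $\Pr_{v,\sigma}[B_v]\le2\rho\,m(v,i)/q\le1/2$.

At most $Mc\Delta$ factors in \eqref{eq:tele} differ from $1$, and $|\Omega_i|\le q^M$. Hence $\pi_\sigma(\tau)\ge b:=2^{-Mc\Delta}q^{-M}$. This is the second assertion of Theorem \ref{thm:mixing}.

Also by \eqref{eq:tele}, $\pi_\sigma$ is proportional to $e^D\pi_{\sigma'}$ for a function $D$ with
\begin{equation}\label{eq:D}
|D(\tau)|\le2\sum_{v<i}\big|\Pr\nolimits_{v,\sigma}[B_v]-\Pr\nolimits_{v,\sigma'}[B_v]\big| .
\end{equation}

\paragraph{Step 2: only paths of length two matter.}
Fix $v<i$ and work in $H_v$. Let $X,X'$ equal $(\tau,\sigma)$ and $(\tau,\sigma')$ on the cells $i,\dots,N$. Extend them to $i-1,\dots,1$ by maximal couplings. Let $Y_w$ be the set of cells larger than $w$ on which they differ. From \eqref{eq:h3}, \eqref{eq:u} and downward induction, for $w<i$ we have
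\begin{equation}\label{eq:dis}
\E\,a(w,Y_w)\le u(w),\qquad\Pr[w\text{ disagrees}]\le u(w).
\end{equation}
A disagreement that involves a prescribed colour is rarer. Let $y$ be a vertex of $w$ and $\alpha$ a colour. Under a maximal coupling, the conditional probability of the event below is the sum of $|\nu_\xi-\nu_{\xi'}|$ over the colourings of $w$ that give $y$ the colour $\alpha$. So \eqref{eq:h1} and \eqref{eq:h2} yield
\begin{equation}\label{eq:rare}
\Pr\big[w\text{ disagrees and }\alpha\in\{X_y,X'_y\}\big]\le(8\rho^2z+\rho^6/q)\,u(w)\le\rho^3z\,u(w).
\end{equation}

Write $\pi_X,\pi_{X'}$ for the laws $\pi$ at the cell $v$, given the larger cells of $X$ and of $X'$. We have $\bar\pi(B_v)\le m(i,v)/q$, so \eqref{eq:h2} gives
\begin{equation}\label{eq:B}
\big|\Pr\nolimits_{v,\sigma}[B_v]-\Pr\nolimits_{v,\sigma'}[B_v]\big|\le2\,\E(\pi_X+\pi_{X'})(B_v\cap\KK)+\rho^6m(i,v)u(v)/q .
\end{equation}
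A colouring in $B_v\cap\KK$ has conflicts on two edges. One goes from $v$ to a vertex $x$ of the cell $i$. The other goes from $v$ to a vertex $y$ of a cell $w\in Y_v$. By \eqref{eq:sym}, for a given pair of edges this has $\bar\pi$-probability at most
\begin{equation}\label{eq:pair}
q^{-1}\,\mathbf 1\big\{\tau_x\in\{X_y,X'_y\}\big\}+4q^{-2}.
\end{equation}
By \eqref{eq:dis}, \eqref{eq:rare} and \eqref{eq:u}, the pairs with $w<i$ contribute to the right side of \eqref{eq:B} at most
\[
4\rho\,m(i,v)\sum_{v<w<i}m(v,w)\Big(\frac{\rho^3z}q+\frac4{q^2}\Big)u(w)\le8\rho^4\,m(i,v)u(v)/q .
\]
The remaining pairs have $w\in Y$. Let $\KK^*\subseteq\KK$ be the set of colourings with a conflict along an edge to $Y$, and put
\[
T_v=\E(\pi_X+\pi_{X'})(B_v\cap\KK^*).
\]
By \eqref{eq:u} and \eqref{eq:rho}, $\sum_vm(i,v)u(v)/q\le\rho^{-49}a(i,Y)$. Substituting in \eqref{eq:D}, we obtain
\begin{equation}\label{eq:D2}
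|D(\tau)|\le\rho^{-42}a(i,Y)+4\sum_{v<i}T_v .
\end{equation}
Over all $v$, the number of remaining pairs is at most
\begin{equation}\label{eq:s}
s:=\sum_{v<i}m(i,v)m(v,Y)\le a(i,Y)/z^2\le1/(4z^2).
\end{equation}

\paragraph{Step 3: proof of (P1).}
Here we cannot afford the factor $\rho$ in $\pi_X\le\rho\bar\pi$, so we average over $X$. Let $Y^+$ be the set of all cells larger than $i$. Let $A\subseteq\Omega_v$ be the event that a given vertex of $v$ has a given colour. We claim that
\begin{equation}\label{eq:avg}
\E\,\pi_X(A)\le\big(2+\rho^5a(v,Y^+)\big)/q,
\end{equation}
and likewise for $X'$.

For a permutation $\phi$ of the colours, generate $X^\phi$ from $(\phi\tau,\phi\sigma)$, coupled with $X$ cell by cell. By symmetry, the average of $\E\,\pi_{X^\phi}(A)$ over $\phi$ is exactly $1/q$. By \eqref{eq:h3}, $X$ and $X^\phi$ differ on any given cell $w<i$ with probability at most $\rho^{-24}$. In $H_v$ no edge joins $i$ to a cell smaller than $v$, so the law $\pi$ at $v$ does not depend on the cell $i$. Therefore (P2) gives
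\[
\E\,|\pi_X(A)-\pi_{X^\phi}(A)|\le\rho^5\big(a(v,Y^+)+\rho^{-24}\big)/q,
\]
which proves \eqref{eq:avg}.

The set $B_v$ is a union of at most $m(i,v)$ such events $A$, and $T_v=0$ unless $m(v,Y)\ge1$. Applying \eqref{eq:u} to $Y^+$ shows that $\sum_{v<i}m(i,v)a(v,Y^+)\le1/(4z)$. Hence, by \eqref{eq:s} and \eqref{eq:z},
\[
4\sum_{v<i}T_v\le\frac{16s}q+\frac{2\rho^5}{zq}\le\frac{4\log q}{1000}+2\rho^{-44}.
\]
Now \eqref{eq:D2} gives $|D|\le\frac12\log\rho$ on $\Omega_i$. Since $\pi_\sigma/\pi_{\sigma'}=e^D/\pi_{\sigma'}(e^D)$, (P1) follows.

\paragraph{Step 4: proof of (P2) and (P3).}
Let $r(\tau)\le s$ be the number of remaining pairs with $\tau_x\in\{\sigma_y,\sigma'_y\}$. By \eqref{eq:s} and \eqref{eq:rho}, $s/q\le\rho\,a(i,Y)$. Bounding $T_v$ with \eqref{eq:pair}, we get from \eqref{eq:D2} that
\begin{equation}\label{eq:D3}
|D(\tau)|\le\rho^{-41}a(i,Y)+8\rho\,r(\tau)/q\le9\rho^2a(i,Y).
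\end{equation}
Since $e^{|D|}\le\rho^{1/2}$, the mean value theorem gives
\begin{equation}\label{eq:mvt}
|\pi_\sigma-\pi_{\sigma'}|\le\rho\,\big(|D|+\pi_{\sigma'}(|D|)\big)\,\pi_{\sigma'} .
\end{equation}
By Step 3, $\pi_{\sigma'}\le\rho\bar\pi$ at the cell $i$. So \eqref{eq:D3} and \eqref{eq:mvt} give (P2).

The same bound shows that the mean of $r$ under $\pi_{\sigma'}$ is at most $2\rho s/q$. Thus the first inequality in \eqref{eq:D3} gives $\pi_{\sigma'}(|D|)\le\rho^{-40}a(i,Y)$. Summing \eqref{eq:mvt} over $\Omega_i$ gives (P3). \qed

\section{Proof of Theorem \ref{thm:cells}}\label{sec:cells}

\subsection{The construction}

Start with singleton cells, all {\em live}. Cells will be merged or {\em retired}, and a retired cell never changes again. At any time, a {\em connector} is a path in the current quotient multigraph that joins two live cells and whose internal cells are all retired. For a set $S$ of live cells, let $J(S)$ be the $p$-weight of the connectors with both ends in $S$. While a live cell remains, do the following.
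\begin{itemize}
\item If the connectors at some live cell have $p$-weight at most $1/4$, retire that cell and give it the next number.
\item Otherwise, choose an inclusion-minimal set $S$ of at least two live cells with $J(S)\ge(|S|-1)/8$. Merge its members into one live cell.
\end{itemize}
In the second case the set of all live cells satisfies the inequality, so $S$ exists. The process terminates. The links from $v$ in the final quotient $Q$ are exactly the connectors at $v$ when it was retired. This proves (a).

To prove (b) and (c), we show that every merge is accounted for by many paths of $G$. For vertices $x,x'$, let $\Gamma(x,x')$ be the $(72p)$-weight of the paths from $x$ to $x'$ in $G$.

\begin{proposition}\label{prop:lift}
If $x\ne x'$ lie in the same cell, then $\Gamma(x,x')\ge1$. If they lie in different cells $w,v$, then $\Gamma(x,x')\ge W(v,w)/2$.
\end{proposition}

Assume this for the moment. Since $72p\Delta\le1/4$, we have $\Gamma(x,x')\le2c\,4^{-\dist(x,x')}$, which gives (b). For (c), fix $x$ in $w$ and one vertex $x'$ in each other cell $v$. A path from $x$ to $x'$ has length at least $\dist(v,w)$. So the sum in (c) is at most $2\sum_{\ell\ge1}c(144p\Delta)^\ell\le2c$.

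\subsection{Proof of Proposition \ref{prop:lift}}

We regard loops and pairs of parallel edges as cycles of $Q$.

\begin{lemma}\label{lem:spread}
Let $F$ be a set of edges. The paths in $Q$ between two given cells that contain $F$ have $p$-weight at most $2(2p)^{|F|}$. If $F\ne\emptyset$, the cycles of $Q$ that contain $F$ have $p$-weight at most $(2p)^{|F|}$.
\end{lemma}
\begin{proof}
Call a path, possibly of length zero, an {\em ascent} if its last cell is its largest. Cutting an ascent at its successive record cells writes it as a sequence of links. By (a), the ascents from any cell have $p$-weight at most $\sum_{k\ge0}4^{-k}=4/3$.

Remove $F$ from a cycle that contains it. This leaves $|F|$ paths, some possibly of length zero. Cut each at its largest cell. We get one ascent from each end of each edge of $F$, and these ascents together with $F$ determine the cycle. So the total weight is at most $p^{|F|}(4/3)^{2|F|}$. For a path between two given cells there are two more ascents, one from each of these cells. Since $(4/3)^2<2$, both bounds follow.
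\end{proof}

We use the following known fact. It combines Edmonds' description of the spanning tree polytope \cite{Ed} with the negatively correlated rounding of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ}.

\begin{theorem}[\cite{Ed,CVZ}]\label{thm:tree}
Let the edges $\gamma$ of a loopless multigraph on a finite set $S$ carry numbers $t_\gamma\ge0$ with sum $|S|-1$. Suppose that their sum over the edges inside any nonempty $S'\subseteq S$ is at most $|S'|-1$. Then there is a random spanning tree that contains any given set $I$ of edges with probability at most $\prod_{\gamma\in I}t_\gamma$.
\end{theorem}

\paragraph{Selecting connectors.}
Consider the merge of a set $S$. Its {\em candidates} are the connectors with both ends in $S$, which we view as the edges of a multigraph on $S$. Put
\[
t_\gamma=p^{|\gamma|}(|S|-1)/J(S)\le8p^{|\gamma|}.
\]
By the minimality of $S$, Theorem \ref{thm:tree} applies. {\em Select} the connectors of the resulting random tree, independently for all merges.

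After its merge a candidate is a cycle of the quotient, and it stays one. So it is a cycle of $Q$, and it is a candidate in only one merge.

If $x,x'$ lie in different cells $w,v$, we also select, independently, at most one path $\gamma_0$ from $w$ to $v$ in $Q$. Each such path $\gamma$ is chosen with probability $p^{|\gamma|}/2$. This is possible by Lemma \ref{lem:spread} with $F=\emptyset$. Let $\mathcal E$ be the event that a path is chosen, so that $\Pr[\mathcal E]=W(v,w)/2$. If $x,x'$ lie in the same cell, let $\gamma_0$ have length zero and let $\mathcal E$ be the sure event.

Let $F_1,\dots,F_k$ be nonempty edge sets. By the union bound, Theorem \ref{thm:tree} and Lemma \ref{lem:spread},
\begin{equation}\label{eq:blocks}
\Pr[\text{there are distinct selected }\gamma_1\supseteq F_1,\dots,\gamma_k\supseteq F_k]\le\prod_{j=1}^k(8+1)(2p)^{|F_j|}.
\end{equation}
The term $8$ accounts for the connectors and the term $1$ for $\gamma_0$.

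\paragraph{Undoing the merges.}
A sequence of labels is {\em non-crossing} if it has no subsequence $\alpha,\beta,\alpha,\beta$ with $\alpha\ne\beta$. We claim that on $\mathcal E$ there is a path from $x$ to $x'$ in $G$ whose edges have a non-crossing sequence of labels, the label of each edge being a selected connector, or $\gamma_0$, that contains it.

Undo the merges in reverse order. We maintain such a labelled path in the current quotient, from the cell of $x$ to the cell of $x'$. Initially it is $\gamma_0$.

Suppose that we undo the merge of $S$. If the path avoids the merged cell, keep it. Otherwise it visits that cell once. It arrives in one member of $S$ and leaves from another, possibly the same one; at the two ends of the path we use the members that contain $x$ and $x'$. At this position, insert the selected connectors along the tree path between these two members, and label the edges of each by that connector. The result is a walk in the finer quotient.

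The inserted labels are new and each occupies an interval, so the sequence is still non-crossing. Erasing the loops of the walk passes to a subsequence, which is again non-crossing. When all merges are undone the quotient is $G$, and the claim follows.

\medskip
Fix a path of length $\ell$ in $G$. Its edges have at most $4^\ell$ non-crossing partitions, since these are counted by the Catalan number. By \eqref{eq:blocks}, each partition is realised by a labelling with probability at most $(18p)^\ell$. Summing over the paths from $x$ to $x'$ gives $\Pr[\mathcal E]\le\Gamma(x,x')$. \qed

\section{Proof of Theorem \ref{thm:hard}}\label{sec:hard}

We use series and parallel compositions, as in \cite{JVW}. The scale $t\approx q\log q$ for $K_{2,t}$ is also known from its chromatic roots \cite{BHSW}.

For a graph $X$ with two terminals, let $Z_=$ and $Z_{\ne}$ be the numbers of proper colourings with prescribed equal, respectively different, colours at the terminals. Its {\em strength} is $\Lambda=Z_=/Z_{\ne}$. Let $f$ be the $(1/\Delta)$-weight of the paths between its terminals.

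\begin{lemma}\label{lem:gadget}
Under the assumptions of Theorem \ref{thm:hard}, there are graphs $X_k$ with $\Lambda_k\to\infty$ and $f_k\to0$.
\end{lemma}
\begin{proof}
Let $X_0=K_{2,t}$ with $t=\lfloor(1-\epsilon/2)\Delta^2\rfloor$, the terminals being the two vertices of degree $t$. Then $f_0\le1-\epsilon/2$ and $\Lambda_0=((q-1)/(q-2))^t\ge e^{t/q}$. Fix an integer $L=L(\epsilon)$ with $(1-\epsilon/2)^{L-1}\le1/4$. We have
\[
\log(\Lambda_0/q)\ge(\epsilon\Delta^2/2-1)/q .
\]
This tends to infinity with $\Delta$, uniformly over $q\log q\le\Delta^2$. So we may assume that $\Lambda_0\ge8L^2q$.

To form $X_{k+1}$, put $L$ copies of $X_k$ in series, and put two such chains in parallel. Then $f_{k+1}=2f_k^L\le f_k/2$.

In a uniform colouring of $X_k$, the terminals differ with probability at most $(q-1)/\Lambda_k$. In a chain they therefore differ with probability at most $L(q-1)/\Lambda_k\le1/2$. So a chain has strength at least $\Lambda_k/(2L)$. Strengths multiply in parallel, hence $\Lambda_{k+1}\ge(\Lambda_k/2L)^2\ge2\Lambda_k$.
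\end{proof}

We reduce from the following gap problem \cite{P,FHKS}. There are constants $d$ and $\gamma>0$ such that, for graphs $I$ with $n_0$ vertices and maximum degree at most $d$, it is NP-hard to distinguish two cases: $I$ is $3$-colourable, or every assignment of three colours leaves at least $\gamma n_0$ edges monochromatic.

For each vertex $x$ of $I$, take variables $x,x_1,\dots,x_{q-3}$ with values in $\{1,\dots,q\}$, constrained to be pairwise different. For each edge $xy$, add the constraints $x\ne y$ and $x_j=y_j$ for all $j$. If $I$ is $3$-colourable, all constraints can be satisfied.

Conversely, suppose that an assignment violates $k'$ constraints. Delete each edge of $I$ that has a violated constraint of its own or at one of its ends. At most $dk'$ edges are deleted. In each remaining component with an edge, the auxiliary variables use the same $q-3$ colours everywhere, and the other three colours give a proper colouring. So in the second case every assignment violates at least $\gamma n_0/d$ constraints.

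Build $G$ on the variables as follows. Replace each equality by a copy of $X_k$. Replace each inequality $x\ne y$ by an edge from $x$ to a new vertex $x'$ and a copy of $X_k$ between $x'$ and $y$. Let $m_0$ be the number of copies and $n_1$ the number of terminals. Both are $O(n_0)$ and do not depend on $k$. Choose a constant $k$ so large that
\[
(q+d)f_k\le1/2,\qquad q^{n_1}\Lambda_k^{-\gamma n_0/d}\le8^{-n_0}.
\]

Each variable lies in at most $q+d$ constraints. A path in $G$ consists of an initial piece inside one constraint, some complete crossings of constraints, and a final piece inside one constraint. The two pieces have bounded $(1/\Delta)$-weight, and each crossing contributes a factor of at most $1/2$. So the paths from any vertex have $(1/\Delta)$-weight at most a constant $c$. Hence $G\in\GG(\Delta,c)$.

If $I$ is $3$-colourable, then $G$ has at least $Z_=^{m_0}$ colourings. A violated constraint forces the terminals of its copy of $X_k$ to differ. Hence the colourings that violate at least $\gamma n_0/d$ constraints number at most $8^{-n_0}Z_=^{m_0}$, and in the second case there are no others. An approximation within the factor $2^{n_0}$ thus distinguishes the two cases, and $|V(G)|=O(n_0)$.

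Finally, in the first case a sampler with error $1/4$ returns, with probability at least $1/2$, a colouring that violates fewer than $\gamma n_0/d$ constraints. In the second case no such colouring exists. So a polynomial time sampler would give $\mathrm{NP}=\mathrm{RP}$. \qed

\section{Remaining Proofs}\label{sec:rest}

\subsection{Lemma \ref{lem:walks}}

The inequalities $z\,m\le a\le U$ are immediate. Cutting at record cells shows that $U(v,w)$ is the $z$-weight of the admissible walks from $v$ to $w$ whose largest cell is $w$.

We bound the row sums of $a$ by induction on $v$. Let $j<v$. A closed admissible walk at $j$ either has length zero or visits its largest cell exactly once. Cut it at that cell. By the induction hypothesis, the closed admissible walks at $j$ that stay below $v$ have $z$-weight at most
\[
\sum_{w<v}U(j,w)^2\le(4/3)^2<2 .
\]
Erase the loops of a walk counted by $a(v,w)$. This writes it as a link from $v$, with such a closed walk inserted at each internal cell. A link of length $\ell$ therefore accounts for weight at most $z^\ell2^{\ell-1}\le p^\ell$. Theorem \ref{thm:cells}(a) completes the induction.

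In the same way, a walk counted by $U(v,w)$ is a path from $v$ to $w$ with a closed admissible walk inserted at each cell but the last. Hence $U(v,w)\le W(v,w)$. \qed

\subsection{Proposition \ref{prop:poly}}

Deciding $3$-colourability is NP-complete for graphs $I$ of maximum degree $4$ \cite{GJS}. Fix an even $L$ with $8^{1/L}\le\Delta$. Replace each edge of $I$ by two paths, each with $L$ internal vertices. Give the original vertices the list $\{1,2,3\}$, and give the internal vertices of the two paths the lists $\{1,2\}$ and $\{2,3\}$ respectively. Such a path can be coloured from its list unless its two ends have the same colour and that colour is in the list. So the new graph is colourable from its lists exactly when $I$ is $3$-colourable. It has at most $8^{2+\ell/L}$ paths of length $\ell$ from each vertex.

Add a clique on $q$ new vertices, one for each colour, and join every other vertex to the colours missing from its list. The result is $q$-colourable exactly when $I$ is $3$-colourable. A path meets the clique at most $q$ times, so it has at most $q+1$ pieces outside the clique. There are $n^{O(q)}$ choices for its clique vertices and for the first vertices and lengths of the pieces. Hence there are at most $n^{O(q)}\Delta^\ell$ paths of length $\ell$. \qed

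\end{document}
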